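\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Piercing Cross-Intersecting Translates with Three Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider three families of translates of a planar convex body $K$, such that any two translates from different families meet. Dol'nikov asked whether one of the families can always be pierced by three points. This is known for triangles, centrally symmetric bodies, bodies of constant width, and bodies within Banach--Mazur distance $1.1178$ of a disk. We prove it for every body with an affine symmetry of order three, and for every body within distance $4/3$ of a regular hexagon. For an arbitrary body we do not settle the question, but we show that three points suffice once the translates are enlarged by the factor $9/8$. We also prove a stronger conjecture of Jer\'onimo-Castro, Magazinov and Sober\'on for triangles, for bodies close to a disk, and, in the case of two families, for all centrally symmetric bodies.
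\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Helly-type theorems turn local information about the intersections of convex sets into a global conclusion. A family of sets is \emph{pierced} by a collection of points if each member contains one of the points. No fixed number of points pierces every family of pairwise intersecting planar convex sets. For translates of a single convex body (a compact convex set with nonempty interior), however, Karasev \cite{Kar} proved Gr\"unbaum's conjecture that three points are enough.

Let $K\subset\R^2$ be a convex body. We call nonempty finite families $\F_1,\dots,\F_k$ of translates of $K$ \emph{cross-intersecting} if any two translates from different families meet. In 2011, Dol'nikov \cite[Problem~8]{Dol} asked whether the following colorful form of Karasev's theorem holds; see also \cite[Conjecture~3.1]{MZ}.
\begin{itemize}
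\item[(D)] Among any three cross-intersecting families of translates of $K$, there is one that can be pierced by three points.
\end{itemize}
Jer\'onimo-Castro, Magazinov and Sober\'on \cite{JMS} proved (D) for triangles and for centrally symmetric bodies, and showed that it holds for every $K$ if there are four families instead of three. They also conjectured the following stronger statement, and verified it for disks.
\begin{itemize}
\item[(J)] Among any $k\ge2$ cross-intersecting families of translates of $K$, there are $k-1$ whose union can be pierced by three points.
\end{itemize}
Gomez-Navarro and Rold\'an-Pensado \cite{GR} proved the case $k=2$ of (J), and hence (D), for bodies of constant width and for bodies within Banach--Mazur distance $1.1178$ of a disk. Here the distance from $K$ to $L$ is the least $\rho$ such that $K$ contains an affine image $L'$ of $L$ and lies in a translate of $\rho L'$. For general bodies, the best result we know of is due to Mart\'inez-Sandoval and Rold\'an-Pensado \cite{MR}, who proved (J) with four points in place of three.

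We do not resolve either conjecture for all convex bodies. Our first result establishes (D) for two further classes.

\begin{theorem}
\label{thm:exact}
Statement \emph{(D)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $K$ contains an affine regular hexagon whose widths, perpendicular to its three pairs of sides, are at least $3/4$ of the corresponding widths of $K$.
\item[(b)] $K$ is invariant under an affine map of order three.
\end{enumerate}
\end{theorem}

Part (a) applies to every body within distance $4/3$ of a regular hexagon, and therefore to every body within distance $2/\sqrt3\approx1.1547$ of a disk. It also applies to the regular pentagon, the one regular polygon not covered by the results above. Without any assumption on $K$, we lose only a small dilation.

\begin{theorem}
\label{thm:general}
Let $K$ be any planar convex body. Among any three cross-intersecting families of translates of $K$, there is a family $\F$ such that $\{\frac98K+x : K+x\in\F\}$ can be pierced by three points.
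\end{theorem}

Our last result concerns the stronger conjecture.

\begin{theorem}
\label{thm:strong}
Statement \emph{(J)} holds for all $k\ge2$ if $K$ is a triangle, or if $K$ is within Banach--Mazur distance $11\sqrt3/18\approx1.058$ of a disk. It holds for $k=2$ if $K$ is centrally symmetric.
\end{theorem}

The approach to Theorems~\ref{thm:exact} and~\ref{thm:general} is adapted from the work of Goenka, Moore, Sun and White \cite{GMSW} on axial symmetry, which builds on that of Lassak \cite{Las}. They inscribe a hexagon in $K$, record how much of each point of the surrounding six-pointed star is occupied by $K$, and reduce their problem to inequalities among these six numbers, with a separate construction when $K$ is close to one of the two triangles of the star. We follow the same plan, with the heights of the six caps in place of their areas. Comparing the families through their widths in three directions is an idea from the treatment of triangles in \cite{JMS}.

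Section~\ref{sec:cover} gives conditions under which three translates of a hexagon cover a set. Theorems~\ref{thm:exact} and~\ref{thm:general} are proved in Section~\ref{sec:three}, and Theorem~\ref{thm:strong} in Section~\ref{sec:strong}.

\section{Covering by three hexagons}
\label{sec:cover}

We first restate the problem in terms of coverings, and then construct the coverings that we need.

\subsection{Coordinates}

The translate $K+x$ contains a point $z$ exactly when $x\in z-K$, and it meets $K+x'$ exactly when $x-x'\in K-K$. All our hypotheses are unchanged when $K$ is replaced by $-K$. So, as in \cite{JMS}, we may work with finite sets $X_1,\dots,X_k$ such that $X_m-X_{m'}\subset K-K$ for $m\ne m'$, and look for coverings by three translates of $K$.

A \emph{frame} is a triple of linear functionals $x_1,x_2,x_3$ with sum zero, any two of which are independent. It identifies the plane with $\{x\in\R^3:x_1+x_2+x_3=0\}$. When $i,j,h$ occur together they denote $1,2,3$ in some order, and we write $t_+=\max\{t,0\}$. For a nonempty compact set $X$, let
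\[
\xi_i(X)=\max_X x_i-\min_X x_i\,,\qquad \beta(X)=-\sum_i\min_X x_i\,.
\]
In the shifted coordinates $y_i=x_i-\min_Xx_i$, every point of $X$ satisfies $0\le y_i\le\xi_i(X)$ and $y_1+y_2+y_3=\beta(X)$. We have
\begin{equation}
\label{eq:beta}
\xi_i(X)\le\beta(X)\,,\qquad \beta(X)+\beta(-X)=\sum_i\xi_i(X)\,.
\end{equation}

Suppose $w_i\ge\xi_i(K)$. For $m\neq m'$, both $\max_{X_m}x_i-\min_{X_{m'}}x_i$ and $\max_{X_{m'}}x_i-\min_{X_m}x_i$ are at most $w_i$. Adding these gives
\begin{equation}
\label{eq:widths}
\xi_i(X_m)+\xi_i(X_{m'})\le2w_i\qquad(m\ne m',\ i=1,2,3)\,.
\end{equation}
In particular, at most one set exceeds the width $w_i$. Hence, for three sets satisfying \eqref{eq:widths}, either some set has $\xi_i\le w_i$ for all $i$, or after relabeling there are $\ve_1,\ve_2,\ve_3>0$ with
\begin{equation}
\label{eq:rainbow}
\xi_i(X_i)=w_i+\ve_i\,,\qquad \xi_j(X_i)\le w_j-\ve_j\quad(j\ne i)\,.
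\end{equation}

For $p,n>0$, define
\[
H(p,n)=\Big\{x: -\frac{2p+n}3\le x_i\le\frac{p+2n}3\ \text{ for } i=1,2,3\Big\}\,.
\]
The sides of this hexagon alternate in the ratio $p:n$, its three widths equal $\ell=p+n$, and $-H(p,n)=H(n,p)$. Every affine regular hexagon is a translate of $E=H(1,1)$ in a suitable frame.

\subsection{The covering program}

Fix $p$, $n$ and a nonempty compact set $X$. Abbreviate $\xi_i=\xi_i(X)$ and $\beta=\beta(X)$, and put
\[
\Delta=2\ell-\beta\,,\qquad d_i=(\xi_i+p-\beta)_+\,.
\]
By \eqref{eq:beta}, $d_i\le p$. We place one translate of $H(p,n)$ in each corner of the triangle $\{y_1,y_2,y_3\ge0\}$, and push the $i$-th translate across the side $y_j=0$ by an amount $s_{ij}$. These amounts are chosen by the following linear feasibility program.
\begin{align}
\textsc{Covering }&\textsc{program.}\nonumber\\
\textsc{Variables: }& s_{12},\,s_{13},\,s_{21},\,s_{23},\,s_{31},\,s_{32}\ge0\nonumber\\
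\textsc{Subject to: }& s_{ij}+s_{ih}=d_i\,,\label{con:corner}\\
& s_{ij}+s_{ji}\le\Delta\,,\label{con:side}\\
& s_{ij}+s_{jh}+s_{hi}\le\Delta+\ell\,.\label{con:cycle}
\end{align}

\begin{prop}
\label{prop:cover}
Three translates of $H(p,n)$ cover $X$ provided that
\begin{equation}
\label{eq:hyp}
\max_i d_i\le2\Delta\,,\qquad \sum_i d_i\le3\Delta\,,\qquad \sum_i d_i\le2\Delta+2p-n\,.
\end{equation}
\end{prop}

\begin{proof}
In Appendix~\ref{app:program} we show that the first two inequalities make the program feasible. Take a solution. In the coordinates $y_i$, the translates of $H(p,n)$ are the sets $\{c_i\le y_i\le c_i+\ell\text{ for all }i\}$ with $c_1+c_2+c_3=\beta-\ell-p$. Put $\mu_i=\beta-\ell-p+d_i$. By \eqref{con:corner}, the set
\[
H_i=\{y:\ \mu_i\le y_i\le \mu_i+\ell,\ \ -s_{ij}\le y_j\le\ell-s_{ij}\text{ for }j\ne i\}
\]
is such a translate.

Suppose $y\in X$ lies in no $H_i$. Call $i$ \emph{low} if $y_i<\mu_i$, and write $i\to j$ if $y_j>\ell-s_{ij}$. Since $y_j\ge0$ and $y_i\le\xi_i\le\mu_i+\ell$, each index is low or has an outgoing arrow.

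Assume $i\to j$. Then $y_j>\ell-\Delta=\beta-\ell\ge\mu_j$, so $j$ is not low. We cannot have $j\to i$, since \eqref{con:side} would give $y_i+y_j>2\ell-\Delta=\beta$. Thus $j\to h$, and for the same reason $h\to i$. Now \eqref{con:cycle} gives $y_1+y_2+y_3>3\ell-(\Delta+\ell)=\beta$, which is false.

So all three indices are low. Then $\beta<\mu_1+\mu_2+\mu_3$, which rearranges to $\sum d_i>2\Delta+2p-n$, contrary to \eqref{eq:hyp}.
\end{proof}

For the affine regular hexagon, the hypothesis can be expressed through the increasing function
\[
\Psi(\xi_1,\xi_2,\xi_3)=\sum_i\xi_i+2\sum_i(\xi_i-3)_+\,.
\]

\begin{lemma}
\label{lem:psi}
If $\Psi(\xi_1(X),\xi_2(X),\xi_3(X))\le8$, then three translates of $E$ cover $X$.
\end{lemma}

\begin{proof}
Since $E=-E$, we may assume by \eqref{eq:beta} that $\beta\le\frac12\sum\xi_i$. Then $\Delta=4-\beta\ge\sum(\xi_i-3)_+$, and so $d_i=(\Delta+\xi_i-3)_+\le2\Delta$. If all three $d_i$ are positive, their sum is $3\Delta+\sum\xi_i-9\le3\Delta$. Otherwise it is at most $2\Delta+\sum(\xi_i-3)_+\le3\Delta$. As $d_i\le1$, we also have $\sum d_i\le\min\{3\Delta,3\}\le2\Delta+1$. Proposition~\ref{prop:cover} applies.
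\end{proof}

\subsection{Parallelograms}

Elongated sets need a different arrangement, which uses only two of the three widths.

\begin{lemma}
\label{lem:par}
Let $X$ be a nonempty compact set, and let $i\ne j$.
\begin{enumerate}
\item[(a)] If $\xi_i(X)+\xi_j(X)\le4$, then three translates of $E$ cover $X$.
\item[(b)] If $\frac12\le p/n\le2$ and $\xi_i(X),\xi_j(X)\le p+n$, then three translates of $H(p,n)$ cover $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $u=x_i$ and $v=x_j$.

(a) Here $E=\{|u|,|v|,|u+v|\le1\}$, and we may assume $X=[t-2,2-t]\times[-t,t]$ with $0\le t\le1$. If $t\le\frac12$, then $E$ contains $[t-1,1-t]\times[-t,t]$, and three copies of this parallelogram suffice because $3(1-t)\ge2-t$.

If $t\ge\frac12$, we use $E$ and $E\pm(t,1-t)$. By symmetry it is enough to treat a point of $X$ with $u+v\ge0$. If $u\ge t-1$, it lies in
\[
E+(t,1-t)=\{t-1\le u\le t+1,\ -t\le v\le2-t,\ 0\le u+v\le2\}\,.
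\]
Otherwise $-t\le u<t-1$ and $0\le u+v<2t-1$, so it lies in $E$.

(b) We may assume $X=[0,\ell]^2$. This set is centrally symmetric, so we may also assume $p\le n\le 2p$. The translates of $H(p,n)$ are the sets
\[
\{c\le u\le c+\ell,\ \ c'\le v\le c'+\ell,\ \ c+c'+p\le u+v\le c+c'+p+\ell\}\,.
\]
The choice $(c,c')=(-p,0)$ covers the points of $X$ with $u\le n$ and $u+v\le\ell$. The choice $(0,n)$ covers those with $v\ge n$ and $u+v\ge\ell$. Every other point has $u\ge p\ge n-p$ and $n\le u+v\le n+\ell$, and is covered by the choice $(n-p,0)$.
\end{proof}

\section{Three families}
\label{sec:three}

We now decide which of the three sets to cover, and which hexagon inside $K$ to use.

\subsection{Bodies containing a large hexagon}

\begin{prop}
\label{prop:select}
Let $X_1,X_2,X_3$ be nonempty compact sets satisfying \eqref{eq:widths}, where $\Psi(w_1,w_2,w_3)\le8$. Then one of them is covered by three translates of $E$.
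\end{prop}

\begin{proof}
Increase the $w_i$ until $\Psi(w_1,w_2,w_3)=8$, and suppose that no set can be covered. By Lemma~\ref{lem:psi}, we are in the situation \eqref{eq:rainbow}. Put
\[
g_i=(3-w_i)_+\,,\qquad G=\sum_i g_i\,,\qquad e=\sum_i(w_i-3)_+\,.
\]
Then $\sum w_i=8-2e$, so $G=1+3e$. The value of $\Psi$ at the widths of $X_i$ is at most $8+\ve_i+2(\ve_i-g_i)_+-\ve_j-\ve_h$. By Lemma~\ref{lem:psi} again,
\begin{equation}
\label{eq:fail}
\ve_i+2(\ve_i-g_i)_+>\ve_j+\ve_h\qquad(i=1,2,3)\,.
\end{equation}

We claim that $\ve_i>g_i$ for each $i$. If not, \eqref{eq:fail} gives $\ve_i>\ve_j+\ve_h$ for some $i$. Taking $\ve_j\le\ve_h$, the inequality \eqref{eq:fail} for $j$ then yields $3\ve_j>\ve_i+\ve_h>3\ve_j$, which is absurd.

With $S=\ve_1+\ve_2+\ve_3$, we can therefore write \eqref{eq:fail} as $4\ve_i>S+2g_i$. Summing gives $S>2G$, and hence $\ve_i>\frac12(G+g_i)$ for every $i$. Choose $i$ with $g_i$ smallest, so that $g_j+g_h\ge\frac23G$. Since $w_j+w_h\le6+e-g_j-g_h$, we obtain
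\[
\xi_j(X_i)+\xi_h(X_i)<6+e-G-\tfrac32(g_j+g_h)\le6+e-2G\le4\,.
\]
Thus Lemma~\ref{lem:par}(a) covers $X_i$, a contradiction.
\end{proof}

Taking $w_1=w_2=w_3=8/3$ proves Theorem~\ref{thm:exact}(a). As an example, consider the regular pentagon in the upper half of the $(u,v)$-plane with base vertices $(\pm\frac12,0)$. It contains the affine regular hexagon with vertices $(\pm0.35,0)$, $(\pm0.7,0.64)$ and $(\pm0.35,1.28)$. The corresponding frame consists of $v/0.64$ and $\pm u/0.7-v/1.28$, and in it the three widths of the pentagon are less than $2.62$.

\subsection{General convex bodies}

By a theorem of Besicovitch \cite{Bes}, every planar convex body has an inscribed affine regular hexagon. So we may assume that the six vertices of $E$ lie on $\partial K$. Let the range of $x_i$ on $K$ be $[-1-a_i,\,1+b_i]$. The numbers $a_i,b_i\ge0$ are the heights of the six caps of $K$ over the sides of $E$.

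A supporting line of $K$ at the vertex with $x_i=1$ and $x_j=-1$ also supports $E$. Hence there is $\sigma=\sigma_{ij}\in[0,1]$ such that
\begin{equation}
\label{eq:support}
(1-\sigma)x_i-\sigma x_j\le1\qquad\text{on }K\,.
\end{equation}
In particular, no point of $K$ has one coordinate above $1$ and another below $-1$. In other words, $K$ lies in the six-pointed star around $E$.

If $a_j>0$, a point of $K$ with $x_j=-1-a_j$ has $x_h\le1$, hence $x_i\ge a_j$, and \eqref{eq:support} gives $a_j\le1-\sigma$. Likewise $b_i\le\sigma$. Thus adjacent caps satisfy
\begin{equation}
\label{eq:adjacent}
a_j+b_i\le1\qquad(i\ne j)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $c_i=a_i+b_i$, and assume $c_1$ is the largest of these. Adding suitable instances of \eqref{eq:adjacent}, we find
\[
c_i+c_j\le2\quad(i\neq j)\,,\qquad c_1+c_2+c_3\le3\,,\qquad 2c_1+c_2+c_3\le4\,.
\]
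The sets $\frac89X_m$ satisfy \eqref{eq:widths} with $w_i=\frac89(2+c_i)$. It suffices to cover one of them by three translates of $E$.

\vspace{5pt}
\noindent\textbf{Case 1: $c_1\ge7/4$.} Then $c_2+c_3\le\frac12$, so $w_2+w_3\le4$. By \eqref{eq:widths}, one of the scaled sets has $\xi_2+\xi_3\le4$, and Lemma~\ref{lem:par}(a) applies.

\vspace{5pt}
\noindent\textbf{Case 2: $c_1\le7/4$.} Since $c_2,c_3\le1$, we have $w_2,w_3<3$. Therefore
\[
\Psi(w_1,w_2,w_3)=\max\Big\{\tfrac89(6+c_1+c_2+c_3),\ \tfrac89(10+3c_1+c_2+c_3)-6\Big\}\,.
\]
The first term is at most $8$, and the second is at most $\frac89(14+c_1)-6\le8$. Proposition~\ref{prop:select} applies.
\end{proof}

\subsection{Bodies with threefold symmetry}

For a triangle, the inscribed affine regular hexagon has only $2/3$ of each width. When $K$ is close to one of the two triangles of the star, we replace $E$ by a hexagon that reaches into the three large caps.

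\begin{prop}
\label{prop:hexagon}
Suppose $K$ is invariant under an affine map of order three. In a suitable frame, $K$ contains a translate of some $H(p,n)$ with $\frac12\le p/n\le2$ and $\xi_i(K)\le\frac43(p+n)$ for all $i$.
\end{prop}

\begin{proof}
After an affine change of coordinates, the map is the rotation by $2\pi/3$ about the origin, which is an interior point of $K$. If $\rho$ is the radial function of $K$, then $\rho(\theta)-\rho(\theta+\pi/3)$ is negated when $\theta$ increases by $\pi/3$, so it has a zero. This gives an inscribed regular hexagon centered at the origin, which we take to be $E$.

Now $K$ is invariant under cyclic permutations of the coordinates, so $a_i=a$ and $b_i=b$ for all $i$, and each width of $K$ is $w=2+a+b$. Negating the frame if necessary, we assume $a\ge b$. If $a+b\le\frac23$, then $E$ is the required hexagon. So suppose $a+b>\frac23$; in particular $a>\frac13$.

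Take a point $Q=(-1-a,\,1-q,\,1-q')$ of $K$. Then $q,q'\ge0$ and $a+q+q'=1$. Exchanging $x_2$ and $x_3$ if necessary, we assume $q\ge q'$. Put $r=q/a$ and $r'=q'/a$. We claim that
\begin{equation}
\label{eq:claim}
r\le1\qquad\text{and}\qquad a+b\le\frac{1+r^2}{1+r+r^2}\,.
\end{equation}

If $r=0$, then $a=1$, and $b=0$ by \eqref{eq:adjacent}, so \eqref{eq:claim} holds. Let $r>0$. There is a point $(1+b,\,t'-1,\,t-1)\in K$ with $t,t'\ge0$ and $t+t'=1-b$. Apply \eqref{eq:support} with $(i,j)=(1,3)$ to this point and to $(1-q,\,1-q',\,-1-a)\in K$. We get $(1-\sigma)b\le\sigma t$ and $\sigma a\le(1-\sigma)q$, whence $b\le rt$. The pair $(i,j)=(1,2)$ gives $b\le r't'$ in the same way. So $(r+r')b\le rr'(1-b)$, and
\[
a+b\le f(r')\,,\qquad\text{where}\quad f(z)=\frac1{1+r+z}+\frac{rz}{r+z+rz}\,.
\]
For $z\ge0$, the derivative $f'(z)$ has the sign of $r^2-z$. Thus $a+b\le f(r^2)$, which is the second inequality in \eqref{eq:claim}. For the first, note that $r+r'<2$ because $a>\frac13$. If $r>1$, then $r'<1<r^2$ and
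\[
a+b\le f(1)=\frac{1+4r+r^2}{2+5r+2r^2}\le\frac23\,,
\]
contrary to our assumption. This proves \eqref{eq:claim}.

Let $\lambda=1/(4a+5q)<1$, $\mu=1+\lambda a$ and $\nu=1-\lambda q$. Then $4\mu=5\nu$, so the hexagon $\{-\mu\le x_i\le\nu\text{ for all }i\}$ is $H(2n,n)$ with $n=3\mu/5$. The triangle with vertices $(-1,1,0)$, $(-1,0,1)$ and $Q$ lies in $K$, and meets the line $x_1=-\mu$ in the segment on which $x_2\le1-\lambda q$ and $x_3\le1-\lambda q'$. This segment contains a side of the hexagon. By symmetry all six vertices lie in $K$, so $H(2n,n)\subset K$.

Finally, the width $\ell=\mu+\nu$ of this hexagon satisfies
\[
4\ell=8+\frac{4(1-r)}{4+5r}\ge8+\frac{(1-r)^2}{1+r+r^2}\ge3w\,.
\]
The first inequality holds because $r\le1$ and $4(1+r+r^2)\ge(1-r)(4+5r)$. The second is \eqref{eq:claim}.
\end{proof}

\begin{prop}
\label{prop:semiregular}
Let $\frac12\le p/n\le2$, and let $X_1,X_2,X_3$ be nonempty compact sets satisfying \eqref{eq:widths} with $w_1=w_2=w_3=\frac43(p+n)$. Then one of them is covered by three translates of $H(p,n)$.
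\end{prop}

\begin{proof}
Scale so that $p+n=3$; then $p,n\in[1,2]$ and $w_i=4$. If \eqref{eq:rainbow} holds, let $X$ be the set $X_i$ with $\ve_i$ smallest. Otherwise let $X$ be a set whose widths are all at most $4$. In either case, after permuting the coordinates,
\[
\xi_1(X)\le4+\ve\,,\qquad \xi_2(X),\,\xi_3(X)\le4-\ve
\]
for some $\ve\ge0$. If $\ve\ge1$, we are done by Lemma~\ref{lem:par}(b), so let $\ve\le1$.

Put $\Delta=6-\beta(X)$, $\Delta'=6-\beta(-X)$, $\delta=2-p$ and $\delta'=2-n$. The numbers $\delta,\delta'$ are nonnegative with sum $1$, so \eqref{eq:beta} gives
\[
\Delta+\Delta'\ge\ve\ge(\ve-\delta)_++(\ve-\delta')_+\,.
\]
Covering $X$ by translates of $H(p,n)$ is equivalent to covering $-X$ by translates of $H(n,p)$. We may therefore assume $\Delta\ge(\ve-\delta)_+$.

It remains to check \eqref{eq:hyp}. We have $2p-n=3-3\delta\ge0$ and
\[
d_1\le(\Delta+\ve-\delta)_+\le2\Delta\,,\qquad d_2,\,d_3\le(\Delta-\ve-\delta)_+\le\Delta\,.
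\]
If $\Delta\le\ve+\delta$, then $\sum d_i=d_1\le2\Delta$. If $\Delta\ge3$, then $\sum d_i\le3p\le2\Delta$. In the remaining case,
\[
\sum_i d_i\le3\Delta-3\delta\le\min\{3\Delta,\ 2\Delta+3-3\delta\}\,.
\]
So \eqref{eq:hyp} always holds, and Proposition~\ref{prop:cover} covers $X$.
\end{proof}

Theorem~\ref{thm:exact}(b) follows from Propositions~\ref{prop:hexagon} and~\ref{prop:semiregular}.

\section{All families but one}
\label{sec:strong}

Let $U$ be the union of $X_1,\dots,X_k$, and let $U_m$ be the union of all these sets except $X_m$. We use a quantitative form of a familiar fact about intervals; compare \cite[\S3]{MR}.

\begin{lemma}
\label{lem:remove}
Let $w\ge\xi_i(K)$ and $\ve=(\xi_i(U)-w)_+$. Then $\xi_i(U_m)\le w-\ve$ for some $m$.
\end{lemma}

\begin{proof}
This is clear if $\ve=0$. Otherwise, two points of $U$ at which $x_i$ differs by $w+\ve$ must belong to the same set $X_m$. On $U_m$, the value of $x_i$ is within $w$ of its value at both points.
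\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We treat the three classes in turn.

\vspace{5pt}
\noindent\textbf{Triangles.} Choose the frame so that $K$ is a translate of $\{x:x_i\le\frac13\text{ for all }i\}$; its widths equal $1$. Assume $\xi_3(U)$ is the largest width of $U$, and put $\ve=(\xi_3(U)-1)_+$. By Lemma~\ref{lem:remove}, some $X=U_m$ has $\xi_1,\xi_2\le1+\ve$ and $\xi_3\le1-\ve$.

In the coordinates $y_i$ of $X$, the translates of $K$ are the sets $\{y_i\le t_i\text{ for all }i\}$ with $t_1+t_2+t_3=\beta+1$. Put $c=(\beta+\ve)/2$, and take
\[
(t_1,t_2,t_3)=(1+\ve,\,\beta-c,\,\beta-c)\,,\quad(\beta-c,\,1+\ve,\,\beta-c)\,,\quad(c,\,c,\,1-\ve)\,.
\]
The first translate covers the points of $X$ with $y_1\ge c$, the second covers those with $y_2\ge c$, and the third covers the rest.

\vspace{5pt}
\noindent\textbf{Bodies close to a disk.} Gomez-Navarro and Rold\'an-Pensado \cite{GR} proved that for $k\ge2$ cross-intersecting families of translates, either the conclusion of (J) holds, or some line meets every member of every family (see also \cite[Lemma~4]{MR}). So we assume there is such a line.

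We may also assume that $K$ contains the unit disk and lies in a disk of radius $11\sqrt3/18$. Let $E$ be a regular hexagon inscribed in the unit disk, rotated so that $x_1$ is constant along the line. The widths of $K$ in this frame are at most
\[
w=\frac4{\sqrt3}\cdot\frac{11\sqrt3}{18}=\frac{22}9\,,
\]
and the line shows that $\xi_1(U)\le w$. Assume $\xi_3(U)\ge\xi_2(U)$, and put $\ve=(\xi_3(U)-w)_+$. By Lemma~\ref{lem:remove}, some $U_m$ has widths at most $w$, $w+\ve$ and $w-\ve$. If $\ve\ge\frac89$, the first and last of these sum to at most $4$, and Lemma~\ref{lem:par}(a) applies. Otherwise
\[
\Psi(w,\,w+\ve,\,w-\ve)\le3w+2\big(w+\tfrac89-3\big)=8\,,
\]
and Lemma~\ref{lem:psi} applies.

\vspace{5pt}
\noindent\textbf{Centrally symmetric bodies.} Let $K=-K$ and $k=2$. Let $M$ be a triangle of maximal area in $K$, with vertices $v_1,v_2,v_3$. Take the frame defined by $x_i(v_i-v_j)=1$ for $j\ne i$. Maximality of $M$ means that $x_i$ attains its maximum over $K$ at $v_i$, so
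\[
\sum_i\xi_i(K)=2\sum_i x_i(v_i)=4\,.
\]
By \eqref{eq:widths}, one of the two sets, say $X$, has $\sum\xi_i(X)\le4$. By \eqref{eq:beta}, either $X$ or $-X$ has $\beta\le2$, and hence lies in a translate of $2M$. As $K=-K$, it is enough to cover $2M$.

The translate $K+v_i$ contains the corner triangle $M+v_i$ of $2M$, and it also contains the origin. It therefore contains the convex hull of the origin and the side $[v_i+v_j,\,v_i+v_h]$ of the middle triangle of $2M$. These three convex hulls cover the middle triangle, so the three translates cover $2M$.
\end{proof}

\appendix

\section{Feasibility of the program for Proposition~\ref{prop:cover}}
\label{app:program}

Assume $\max d_i\le2\Delta$ and $\sum d_i\le3\Delta$, and recall that $0\le d_i\le p$.

\vspace{5pt}
\noindent\textbf{Constraints \eqref{con:corner} and \eqref{con:side}.} These ask us to distribute a load $d_i$ from each vertex of a triangle over its two incident edges, where each edge has capacity $\Delta$. One vertex has access to capacity $2\Delta$, and any two or three vertices together have access to capacity $3\Delta$. So every set of vertices has enough capacity available, and the max-flow min-cut theorem gives a solution. All its entries are at most $t=\min\{\Delta,p\}$, and they sum to at most $3t$.

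\vspace{5pt}
\noindent\textbf{Constraint \eqref{con:cycle}.} Let $C=s_{12}+s_{23}+s_{31}$ and $C'=s_{21}+s_{32}+s_{13}$, and assume $C\ge C'$. Lowering the three entries of $C$ and raising those of $C'$, all at the same rate, preserves \eqref{con:corner} and \eqref{con:side}. We do this until $C=C'$ or an entry of $C$ vanishes. In the first case $C\le\frac32t$, and in the second $C\le2t$. Either way,
\[
C'\le C\le2t\le\Delta+p\le\Delta+\ell\,,
\]
so the program is feasible.

\end{document}
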